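# About Rounded Mushroom Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mushroom billiards with rounded inner corners are studied analytically. Small stable islands have been seen numerically in such tables. We prove that there are infinitely many of them, for every width of the opening, every foot and every radius of rounding, and that they accumulate on the whole border of the integrable region. The same holds for any rounding with a tangency of finite order, and no smooth rounding at all keeps the phase space sharply divided. For circular roundings and a dense set of widths the islands fill a positive fraction of every thin layer along the border. Under a tilt $\epsilon$ of the underside of the hat, the number of stable orbits tends to infinity as $\epsilon\to0$. In the case just mentioned it is at least of order $|\epsilon|^{-1/3}$.

## I. Introduction

Billiards are among the few Hamiltonian systems in which the coexistence of order and chaos can be established exactly. The cleanest example is Bunimovich's mushroom [1], where one integrable region meets one ergodic region along a smooth border. What remains of the resonances near this border are families of parabolic orbits [2], which are governed by continued fractions [3].

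Zapfe, Leyvraz and Seligman [4] asked how much of this survives the defects of a real table. They argued that tilting the underside of the hat in one direction makes the billiard ergodic. When they rounded the inner corners, their numerical plots showed tiny KAM islands, which were still present after a very small tilt. These observations concern particular parameter values, and we know of no proof that rounded mushrooms have such islands.

Rigorous results exist for related tables, under conditions on the parameters or the shape. Bunimovich and Grigo [5] found stable orbits in smoothed stadia, and Grigo [6] in specially designed tables close to lemon and moon billiards. In annular billiards, Dettmann and Fain [7] studied the stability of explicit orbits, and Batista, Dias Carneiro and Oliffson Kamphorst [8] obtained many islands, for many parameters, from homoclinic tangencies. Closest to our density statement is the theorem of Li [9], built on the return map of Dolgopyat and Fayad [10], that islands fill a positive proportion of the plane for the outer billiard of a half disc. We share with it the scheme of an almost linear elliptic return map with a small twist. Return maps near a torus tangent to a wall were studied for impact systems in [11].

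In the present paper we show that every rounded mushroom has infinitely many islands, with no smallness, genericity or Diophantine assumption. We first recall the perfect mushroom and fix the notation. We then compute the effect of the rounding and state the result. Its proof is different for an irrational and for a rational rotation number of the border, and we treat the two cases in turn. Finally we add the tilt.

## II. Bunimovich mushrooms

The hat is the half disc $X^2+Y^2\le1$, $Y\ge0$. Its underside consists of the segments $Y=0$, $a\le|X|\le1$, with $0<a<1$. The foot is attached below the opening, and its shape will play no role.

We record a trajectory each time it leaves the semicircle. We identify trajectories related by $X\mapsto-X$, so the motion may be taken counterclockwise. The outgoing line is written
$$X\cos\psi+Y\sin\psi=a-\delta ,$$
so that $a-\delta$ is the angular momentum. By image construction, a reflection on the underside only means that $\psi$ is read modulo $\pi$. As long as the opening is missed, the Birkhoff map is
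$$T(\psi,\delta)=(\psi+\alpha(\delta),\delta),\qquad \alpha(\delta)=2\arccos(a-\delta).$$
The invariant area is $d\psi\,d\delta$. We put
$$\omega=\alpha(0)/\pi,\qquad \tau=\alpha'(0)>0 ,$$
and call the mushroom *resonant* if $\omega$ is rational. Resonant widths are dense; $a=1/2$ is an example.

For $|\psi|\le\pi/2$ the line passes through the opening exactly when
$$u=\delta-a(1-\cos\psi)>0 .$$
The integrable region is $\delta\le0$, and its border $\delta=0$ has rotation number $\omega$. The chord starts at the polar angle $\varphi=\psi-\alpha(\delta)/2$, and the outer corners of the hat correspond to $\varphi\in\pi\mathbb Z$.

We call a periodic orbit *stable* if its multipliers are $e^{\pm i\chi}$ with $0<\chi<\pi/4$ and its first Birkhoff coefficient is not zero. Undoing the identification of mirror images at most doubles the period. The orbit in the table is therefore also elliptic, has no resonance of order up to four, and has nonzero twist. By Moser's theorem [12] it is surrounded by an island. A *KAM curve* is a smooth closed curve on which some power of the map is conjugate to an irrational rotation.

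Estimates $O(\cdot)$ and $o(\cdot)$ for maps include all derivatives, on fixed compact sets of the variables in use. The positive constants $c,C$ depend on the table.

## III. Rounded edges in mushrooms

We now let each underside continue beyond the junction $|X|=a$ as a graph $Y=-h(a-|X|)$, where $h$ is $C^\infty$ on some interval $[0,\xi_0]$ and
$$h(\xi)=\tfrac12\kappa\,\xi^\nu+O(\xi^{\nu+1}),\qquad\kappa>0,\quad \nu\in\{2,3,\dots\}.$$
The circular arc of radius $\rho$ used in [4] has $\nu=2$ and $\kappa=1/\rho$. If $h\ge0$ vanishes to infinite order at $0$, we write $\nu=\infty$.

For small $\delta$, a ray with $u>0$ is almost vertical. It hits the rounding once and returns to the hat. In the image construction the incoming line passes through $(a-\xi,h(\xi))$ and the outgoing line through $(a-\xi,-h(\xi))$. The first condition reads $u=\xi\cos\psi-h(\xi)\sin\psi$, which determines $\xi$. With $\tan\beta=h'(\xi)$, the law of reflection and the second condition give
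$$\psi'=\psi+2\beta,\qquad \delta'=\delta+2\sin(\psi+\beta)\,[(a-\xi)\sin\beta+h\cos\beta].\tag{1}$$
Extending $h$ smoothly to $\xi<0$, we obtain a smooth map $\tilde K$ near the origin, with
$$\psi'-\psi=\nu\kappa u^{\nu-1}(1+r_1),\qquad \delta'-\delta=\nu\kappa u^{\nu-1}(a\psi+r_2).\tag{2}$$
Here $r_1,r_2$ are combinations of $u$ and $\psi^2$ with smooth coefficients. The Birkhoff map near the border is
$$\mathcal F=T\circ K,\qquad K=\tilde K\ \text{ for }u>0,\qquad K=\mathrm{id}\ \text{ for }u\le0 .$$
We call an application of $\tilde K$ a *kick*. The reflection $R(\psi,\delta)=(-\psi,\delta)$ conjugates each of $T$, $K$, $\tilde K$ to its inverse.

**Theorem 1.** *Let $0<a<1$ and $2\le\nu<\infty$. There are infinitely many reduced fractions $p/q$, tending to $\omega$, for which $\mathcal F$ has a stable orbit of period $q$ and rotation number $p/q$. These orbits avoid the corners and the junctions, and they converge to the circle $\delta=0$ in the Hausdorff distance. Moreover:*

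*1) If $\omega$ is irrational, with convergents $p_n/q_n$, there is such an orbit with $cq_n\le q\le Cq_n$ for every large $n$. The KAM curves around it fill an area at least $cq^{-\nu-1/2}$ inside $0<\delta<Cq^{-2}$.*

*2) If $\omega$ is rational, the periods $q$ form a set of positive density in the integers. The KAM curves around each orbit fill an area at least $cq^{-(3\nu+2)/4}$ inside $0<\delta<C/q$. For $\nu=2$ they fill together at least a fixed fraction of the layer $0<\delta<\Delta$, for all small $\Delta$.*

**Corollary.** *For every rounding, including $\nu=\infty$, each layer $0<\delta<\Delta$ contains a positive area of KAM curves. The complement of the integrable region is thus neither ergodic nor hyperbolic.*

We use the KAM theorem in its standard form [12, 13]. If a sequence of exact area preserving maps converges in $C^\infty$ on an annulus to an integrable map with nonzero twist, then their KAM curves fill a fraction of the annulus that tends to one.

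*Proof of the Corollary.* Only $\nu=\infty$ is not covered by Theorem 1. In that case $K$ is smooth, and $K-\mathrm{id}$ vanishes to infinite order on $\delta=0$ because $u\le\delta$. With $\delta=\eta z$ and $1\le z\le2$, the map becomes
$$(\psi,z)\mapsto(\psi+\pi\omega+\eta\tau z,\ z)+o(\eta).$$
It is exact, since it preserves area and the circle $\delta=0$. Along a sequence $\eta\to0$ its power $\lfloor1/\eta\rfloor$ converges to a map $(\psi+\mathrm{const}+\tau z,z)$, and the KAM theorem applies. ∎

To prove Theorem 1 we shall bring $\mathcal F^q$ to one of the two forms in the next lemma.

**Lemma 1.** *Let $F_n$ be area preserving maps defined on a neighbourhood $V$ of the origin of the $(s,y)$ plane, and let $\mu_n\to0^+$. Assume one of the following.*

*(a) $F_n=\mathrm{id}+\mu_n[(\lambda y,-U'(s))+o(1)]$, where $\lambda>0$, $U$ is even, $U''(0)>0$ and $U''''(0)\neq0$.*

*(b) $F_n=\Lambda_n+\mu_n[Z+o(1)]$, where the $\Lambda_n$ are affine and converge to a linear map $\Lambda$ with trace in $(\sqrt2,2)$, and $Z$ is a polynomial map of degree three whose cubic part is a nonzero multiple of $\Lambda(0,s^3)$.*

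*Then for large $n$ the map $F_n$ has exactly one fixed point in a fixed neighbourhood of the origin. This point tends to the origin and is stable. The KAM curves around it whose orbits stay in $V$ fill an area bounded below independently of $n$.*

*Proof.* (a) The implicit function theorem applied to $(F_n-\mathrm{id})/\mu_n$ gives the fixed point. It is elliptic, with an angle of order $\mu_n$. For small fixed $t$, the power $\lfloor t/\mu_n\rfloor$ of $F_n$ converges in $C^\infty$ to the time $t$ flow of $\lambda y^2/2+U(s)$. This flow map is integrable, has no resonance of order up to four, and its first Birkhoff coefficient is a nonzero multiple of $U''''(0)$. Away from resonances the coefficient depends continuously on the 3-jet, and taking a power multiplies it by the exponent. Hence it is nonzero for $F_n$. The KAM theorem, applied to the powers, gives the area.

(b) The fixed point exists because $\Lambda-\mathrm{id}$ is invertible. We move it to the origin and bring the linear part to a rotation, by changes of variables that converge as $n\to\infty$. In a complex coordinate,
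$$F_n(\zeta)=e^{i\chi_n}\big(\zeta+\mu_n[Z_1(\zeta)+o(1)]\big),$$
where $Z_1$ consists of the terms of degree two and three of $\Lambda^{-1}Z$. Preservation of area makes $Z_1$ Hamiltonian. The quartic part of its Hamiltonian is a nonzero multiple of $s^4$.

The limit of $\chi_n$ lies in $(0,\pi/4)$. Conjugation by the time $\mu_n$ flow of a suitable polynomial Hamiltonian therefore replaces the Hamiltonian of $Z_1$ by its average over circles, up to $o(1)$. The cubic part averages to zero, and $s^4$ averages to a positive multiple of $|\zeta|^4$. We get
$$F_n(\zeta)=\zeta\exp i(\chi_n+\mu_n\Gamma|\zeta|^2)+o(\mu_n),\qquad\Gamma\neq0 .$$
So the Birkhoff coefficient is $\mu_n(\Gamma+o(1))$. Up to a rigid rotation, the power $\lfloor1/\mu_n\rfloor$ converges to $\zeta e^{i\Gamma|\zeta|^2}$. We apply the KAM theorem along subsequences on which the rotation converges. ∎

In both cases of Theorem 1 the Bernoulli polynomials $B_n$ will appear, through the even function $U_\theta$ defined by
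$$U_\theta'(s)=B_\nu(\theta-s)-B_\nu(\theta+s).\tag{3}$$
We have $U_\theta''(0)=-2\nu B_{\nu-1}(\theta)$, and for $\nu\ge3$ the number $U_\theta''''(0)$ is a nonzero multiple of $B_{\nu-3}(\theta)$. Since $B_{\nu-1}$ has mean zero on $(0,1)$, we can fix a compact interval $J\subset(0,1)$ of positive length on which $U_\theta''(0)>0$ and, if $\nu\ge3$, $U_\theta''''(0)\ne0$. For $\nu=2$ any such interval in $(0,\frac12)$ will do. In that case $U_\theta$ is quadratic, and the twist has to come from the next order.

## IV. Non-resonant mushrooms

Let $\omega$ be irrational. We look for periodic circles of $T$ on which the region $u>0$ covers a prescribed number $N$ of spacings of the orbit.

**Lemma 2.** *Let $N_0$ be given. Every sequence of indices $n\to\infty$ has a subsequence along which there are coprime $p,q$, with $q/q_n$ between two positive constants, such that*
$$\frac{8}{a\pi\tau}\,q(p-q\omega)\to N^2,\qquad N=m-1+2\theta>N_0 .$$
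*Here $\theta\in J$, and $m$ is an integer with $m\equiv p\pmod2$.*

*Proof.* Put $(p,q)=i(p_{n-1},q_{n-1})+j(p_n,q_n)$. The left side becomes a quadratic form $Q_n(i,j)$. Its coefficients are bounded, because $|p_{n-1}-q_{n-1}\omega|$ and $|p_n-q_n\omega|$ are less than $1/q_n$. Its discriminant is a positive constant. We pass to a subsequence on which $Q_n\to Q$ and $p_n$ has a fixed parity.

On an interval where $Q(1,t)>0$, the function $f(t)=\sqrt{Q(1,t)}$ has $f''\neq0$. Choose $t_0$ there with $f'(t_0)$ irrational. Then choose $r_0$ such that the numbers $2rf'(t_0)$, for integers $0\le r\le r_0$, meet every interval of length $|J|$ modulo $2$. Let $i=2^l$, let $j_l$ be an odd integer nearest to $2^lt_0$, and let $j=j_l+2r$. Then
$$\sqrt{Q(i,j)}=2^lf(j/2^l)=\sqrt{Q(i,j_l)}+2rf'(t_0)+O(2^{-l}).$$
For large $l$ some $r\le r_0$ therefore makes $N=\sqrt{Q(i,j)}$ larger than $N_0$ and puts it in $p_n-1+2J$ modulo $2$.

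We keep this pair $(i,j)$ fixed. It is coprime, so $p,q$ are coprime, and $p\equiv p_n\pmod 2$. Finally $|q|\le Cq_n$ and $|p-q\omega|\le C/q_n$, and the second bound forces $|q|\ge cq_n$. If $q<0$ we change the sign of $(p,q)$. ∎

Along such a subsequence define $\delta_*$ by $\alpha(\delta_*)=\pi p/q$. Then $q^2\delta_*\to a\pi^2N^2/8$. We introduce
$$\psi=\frac\pi q(j+s),\qquad\delta=\delta_*+\frac{\mu}{q^2}\,y,\qquad\mu=q^{3/2-\nu},$$
where the *site* $j$ runs over $\mathbb Z+\frac{m-1}2$ modulo $q$, and $|s|<\frac12\min(\theta,1-\theta)$.

The map $T$ sends $j$ to $j+p$, keeps $y$, and adds $\frac\mu q[\frac\tau\pi y+o(1)]$ to $s$. In $q$ steps every site is visited once. At bounded sites
$$q^2u=\frac{a\pi^2}2\Big[\frac{N^2}4-(j+s)^2\Big]+o(1),$$
so kicks occur exactly at the $m$ sites $|j|\le\frac{m-1}2$. By (2), each kick changes $s$ by $O(\mu^2)$ and changes $y$ by
$$-\mu\,[\kappa_1W'(j+s)+o(1)],\qquad W(x)=\Big(\frac{N^2}4-x^2\Big)^\nu,\qquad\kappa_1=\frac\kappa\pi\Big(\frac{a\pi^2}2\Big)^\nu .$$
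As $m$ is fixed, composing the $q$ steps gives
$$\mathcal F^q=\mathrm{id}+\mu\Big[\Big(\frac\tau\pi y,\,-U'(s)\Big)+o(1)\Big],\qquad U(s)=\kappa_1\sum_{|j|\le(m-1)/2}W(j+s).\tag{4}$$

To evaluate the sum, let $\hat W=\frac{\partial/2}{\sinh(\partial/2)}W$, where $\partial$ is differentiation. This is an even polynomial with $\hat W(x+\frac12)-\hat W(x-\frac12)=W'(x)$. Hence
$$U'(s)=\kappa_1[\hat W(m/2+s)-\hat W(m/2-s)].$$
In the variable $t=N/2-x$ we have $W=t^\nu(N-t)^\nu$, and the same operator sends $t^n$ to $B_n(t+\frac12)$. Therefore
$$U'(s)=\kappa_1N^\nu\,[U_\theta'(s)+O(1/N)],$$
uniformly for $\theta\in J$. If $N_0$ is large, this gives $U''(0)>0$, and also $U''''(0)\ne0$ for $\nu\ge3$. For $\nu=2$ the sum in (4) gives directly $U''''=24m\kappa_1\neq0$.

Lemma 1(a) now provides the stable orbit. It has one point near each site, with $s=o(1)$, so it converges to the whole border. It avoids the junctions because $u\ne0$ along it. It avoids the corners because $\varphi=\frac\pi q(j-\frac p2+o(1))$ and $j-\frac p2\in\mathbb Z+\frac12$.

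The $q$ islands lie at different sites, and $d\psi\,d\delta=\pi\mu q^{-3}ds\,dy$. Their KAM curves thus fill an area at least $c\mu q^{-2}=cq^{-\nu-1/2}$. Every sequence of indices has a subsequence on which these conclusions hold with some constants. By contradiction, they hold for all large $n$ with fixed constants. This proves case 1) of Theorem 1.

## V. Resonant mushrooms

Let $\omega=p_0/q_0$ in lowest terms. An orbit now receives a long train of kicks, one every $q_0$ bounces. For $\nu=2$ their joint effect is not a small perturbation, so we cannot simply add them up.

### A. The passage through the opening

Put $g(\delta)=q_0(\alpha(\delta)-\alpha(0))$, $b=q_0\tau$ and $G^r(\psi,\delta)=(\psi+rg(\delta),\delta)$. Then $T^{q_0}=G$ modulo $\pi$. With a small parameter $\eta$, to be fixed later, set
$$\psi=\eta x,\qquad\delta=\eta^2z,\qquad v=\frac g{\eta^2}=bz+O(\eta^2),\qquad w=\frac u{\eta^2}=z-\frac a2x^2+O(\eta^2).$$
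The region $w>0$ is $|x|<x_0(z,\eta)=\sqrt{2z/a}+O(\eta^2)$. All these functions are smooth in $\eta$ at $\eta=0$. We define
$$E=\int_0^zv\,dz,\qquad\sigma=\frac{x+x_0}{\eta v},\qquad\sigma_+=\frac{x-x_0}{\eta v},$$
and work near $E_*=b/2$, where $z$ is close to $1$. We call $(\sigma,E)$ the entry coordinates and $(\sigma_+,E)$ the exit coordinates. The map $G$ adds $1$ to $\sigma$ and to $\sigma_+$, and $d\psi\,d\delta=\eta^4d\sigma\,dE$. By (2),
$$\tilde K(x,z)=(x,z)+\eta^{2\nu-3}\nu\kappa\,w^{\nu-1}\,[(1,ax)+O(\eta)].\tag{5}$$

The symmetrized step $M=G^{1/2}\tilde KG^{1/2}$ is smooth in $(x,z,\eta)$, is the identity at $\eta=0$, and satisfies $RMR=M^{-1}$. Any such family agrees, up to $O(\eta^\infty)$, with the time $\eta$ flow of a smooth family of vector fields $\mathcal Y_\eta$ that are reversed by $R$. This is the modified equation of [14, Ch. IX], summed by Borel's lemma. The error remains $O(\eta^\infty)$ for $O(1/\eta)$ steps. By (5), $\mathcal Y_0$ has the Hamiltonian
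$$H=\tfrac12bz^2+\kappa w^2\quad(\nu=2),\qquad H=\tfrac12bz^2\quad(\nu\ge3).$$

In either case $\dot x\ge bz$ and $\dot w=-abxz$ in the region $w\ge0$. The flow line that starts on the entry curve $x=-x_0$ with the value $E$ therefore crosses $x=0$ transversally. It leaves the region at the mirror image of its starting point, after a time $A(E,0)$. By transversality and reversibility the same holds for small $\eta$, with a smooth passage time $A(E,\eta)$. The scaling $(x,z)\mapsto(rx,r^2z)$ multiplies $H$ by $r^4$ and times by $r^{-1}$. Hence $A(E,0)$ is proportional to $E^{-1/4}$, and
$$A':=\partial_EA(E_*,0)<0 .\tag{6}$$

We give the flow coordinates $(\sigma',E')$ to the point reached after time $\eta\sigma'$ from the point of the entry curve with $E=E'$. In these coordinates $M$ adds $1$ to $\sigma'$, up to $O(\eta^\infty)$, and $R$ sends $\sigma'$ to $A/\eta-\sigma'$. Let $\Phi(\sigma,E)=(\sigma',E')$.

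**Lemma 3.** *Let $\ell=3\nu-4$ and $k(E)=\kappa(ax_0v)^\nu|_{\eta=0}$. For bounded $\sigma$,*
$$\sigma'=\sigma+O(\eta^\ell),\qquad E'=E+\eta^\ell k(E)\big[B_\nu(\sigma+\tfrac12)-B_\nu(\tfrac12)\big]+\eta^{\ell+1}P(\sigma,E)+O(\eta^{\ell+2}),$$
*where $P$ is a polynomial in $\sigma$. For $\nu=2$ the bracket equals $\sigma^2$, and $P$ has degree three, with leading coefficient $k_3=-\kappa a^2x_0v^3<0$.*

*Proof.* Put $t=\eta\sigma$. The functions $\eta\sigma'$ and $E'-E$ are smooth in $(t,E,\eta)$ and vanish at $t=0$. So in the expansion $\Phi=\mathrm{id}+\sum_{j\ge0}\eta^j\Phi_j$, each $\Phi_j$ is a polynomial in $\sigma$ that vanishes at $\sigma=0$.

For bounded $\sigma$ we have $w=\eta\sigma(ax_0v+O(\eta))$. The kick (5) thus has size $O(\eta^\ell)$, and its direction $(1,-ax_0)+O(\eta)$ is tangent to the entry curve up to $O(\eta)$. It changes $t$ by $O(\eta^{\ell+1})$, and it changes $E$ by $-\eta^\ell\nu k\sigma^{\nu-1}+O(\eta^{\ell+1})$. Hence
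$$M(\sigma,E)=\big(\sigma+1+O(\eta^\ell),\ E-\eta^\ell\nu k(\sigma+\tfrac12)^{\nu-1}+O(\eta^{\ell+1})\big).\tag{7}$$

We insert this in $\Phi\circ M=\Phi+(1,0)+O(\eta^\infty)$. By induction, each $\Phi_j$ with $j<\ell$ has period one in $\sigma$ and is therefore zero. At order $\ell$, the second component $\Pi$ of $\Phi_\ell$ satisfies
$$\Pi(\sigma+1)-\Pi(\sigma)=\nu k(\sigma+\tfrac12)^{\nu-1},\qquad \Pi(0)=0 .$$
The only polynomial solution is the stated one.

For $\nu=2$, the coefficient $P$ of $\eta^3$ has degree at most three. Its $\sigma^3$ coefficient is the $t^3$ Taylor coefficient of $E'$ at $\eta=0$. At $\eta=0$, conservation of $H$ gives $E'=E+\kappa w^2$, and $x=-x_0+vt$ gives $w=ax_0vt-\frac12av^2t^2$. This yields $k_3$. ∎

### B. The return map

Fix one solution of $pq_0-qp_0=1$ and add to it the large multiples of $(2p_0,2q_0)$. Then $q$ runs through an arithmetic progression and the parity of $p$ is fixed.

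On orbits with a single train of $m$ kicks, $\mathcal F^q$ is conjugate by $G^{1/2}$ to $F=T^{q-mq_0}M^m$. Modulo $\pi$, the map $T^{q-mq_0}$ adds $(q/q_0-m)g-\pi/q_0$ to $\psi$. Writing $\iota(\sigma,E)=(-\sigma,E)$, we obtain in entry coordinates
$$F=S_{\rm out}\circ(\iota\,\Phi^{-1}\iota)\circ S_{\rm in}\circ\Phi+O(\eta^\infty).\tag{8}$$
Here $\iota\Phi^{-1}\iota$ passes to exit coordinates, by reversibility. The two shears keep $E$ and act by
$$S_{\rm in}:\ \sigma\mapsto\sigma+m-\frac{A(E,\eta)}\eta,\qquad S_{\rm out}:\ \sigma\mapsto\sigma+\frac q{q_0}-m-\frac{D(E,\eta)}{\eta^2},$$
where $D=(\pi/q_0-2\eta x_0)/v$.

We now fix $\eta$ by
$$\frac q{q_0}=\frac{A(E_*,\eta)}{\eta}+\frac{D(E_*,\eta)}{\eta^2}.$$
Then $\eta$ is a smooth function of $q^{-1/2}$, with $\eta^2\sim\pi/(bq)$. The number $N=A(E_*,\eta)/\eta$ has the form $c_1\sqrt q+c_2+o(1)$ with $c_1>0$. It is therefore equidistributed modulo $2$ along the progression, by Fejér's theorem. For a set of $q$ of positive density we can thus write
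$$N=m-1+2\theta,\qquad\theta\in J,\qquad m\equiv p\pmod 2,$$
and this defines $m$. At $E=E_*$ the two shears add $\gamma=1-2\theta$ and $-\gamma$ to $\sigma$.

Below, $k$, $k_3$ and $P$ are evaluated at $E_*$, and
$$\lambda=-\partial_ED(E_*,0)=\frac{\pi}{q_0b^2},\qquad s=\sigma+\frac\gamma2 .$$
As in Section IV it suffices to argue along subsequences, so we may assume that $\theta$ converges. There are two cases.

**1) $\nu\ge3$.** Put $\mu=\eta^{3(\nu-2)/2}$ and $E=E_*+\eta^2\mu y$, so that $\eta^\ell=\eta^2\mu^2$. Apart from the shifts $\pm\gamma$, the inner shear changes $\sigma$ by $O(\eta\mu)$ and the outer one by $\mu(\lambda y+o(1))$. By Lemma 3, entry and exit together change $\sigma$ by $o(\mu)$ and $y$ by $\mu k[B_\nu(\theta+s)-B_\nu(\theta-s)+o(1)]$. Thus
$$F=\mathrm{id}+\mu\,[(\lambda y,-kU_\theta'(s))+o(1)],$$
and Lemma 1(a) applies.

**2) $\nu=2$.** Put $E=E_*+\eta^2y$. Up to $O(\eta^2)$, each of the four factors of (8) changes one variable only:
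$$\begin{aligned}
y_1&=y+k\sigma^2+\eta P(\sigma),\\
\sigma_2&=\sigma+\gamma-\eta A'y_1,\\
y_3&=y_1-k\sigma_2^2-\eta P(-\sigma_2),\\
\sigma_4&=\sigma_2-\gamma+(\lambda+\eta\lambda_1)\,y_3 ,
\end{aligned}\tag{9}$$
with a constant $\lambda_1$. The quadratic terms of order zero cancel, and
$$y_3=y-2k\gamma s+\eta\big[2kA'(\sigma+\gamma)(y+k\sigma^2)+P(\sigma)-P(-\sigma-\gamma)\big]+O(\eta^2).$$
Hence $F=\Lambda+\eta Z+O(\eta^2)$, where $\Lambda$ is the linear map $y\mapsto y-2k\gamma s$ followed by $s\mapsto s+\lambda y$. Since $k=2\kappa ab^2$,
$$\operatorname{tr}\Lambda=2-\frac{4\pi\kappa a}{q_0}(1-2\theta).$$
We choose $J\subset(0,\frac12)$ so close to $\frac12$ that this lies in $(\sqrt2,2)$. The polynomial $Z$ has degree three, and its cubic part is
$$2\,(k^2A'+k_3)\,\Lambda(0,s^3).$$
By (6) and Lemma 3, both $k^2A'$ and $k_3$ are negative. The twist therefore cannot vanish, whatever the width and the radius of the rounding. Lemma 1(b) applies, with $\eta$ as the small parameter.

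### C. The orbits and their islands

We must check that for small $(s,y)$ the billiard really follows the assumed sequence of kicks. The first kick is applied at $\sigma=s+\theta>0$, while $q_0$ bounces earlier $\sigma=s+\theta-1<0$. The last kick is applied at $\sigma_+=s-\theta+o(1)<0$, while $q_0$ bounces later $\sigma_+=s+1-\theta+o(1)>0$.

The intermediate kicks are applied within $O(\eta)$ of a flow line, on which $w$ is at least a constant times the time to the nearer end of the passage. This gives $w\ge c\eta$, except possibly for a bounded number of steps at either end. For those steps the same bound follows from (7) and its mirror image.

No other kick occurs. Indeed, $\psi_n-n\pi\omega$ increases with the number $n$ of bounces, and it gains $\pi/q_0+O(\eta^2)$ in $q$ bounces. A kick requires this quantity to be close to $0$ with $n\equiv0$, or close to $\pi/q_0$ with $n\equiv q$, modulo $q_0$. These are the bounces just examined.

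Lemma 1 thus gives a stable orbit of the billiard, with rotation number $p/q$. Along it $\delta$ is of order $\eta^2$ and $|u|\ge c\eta^3$. Since $\psi$ advances by $O(\eta^2)$ every $q_0$ bounces, the orbits converge to the whole border.

The pattern of kicks has minimal period $q$, so the $q$ islands of one orbit are disjoint. Islands of different orbits are disjoint because their rotation numbers differ. We have $d\psi\,d\delta=\eta^{6+3(\nu-2)/2}ds\,dy$, so the KAM curves of one orbit fill an area at least $cq^{-(3\nu+2)/4}$. For $\nu=2$ this is $cq^{-2}$. Its sum over a set of $q>C/\Delta$ of positive density is at least a constant times $\Delta$.

It remains to show that the orbit keeps a distance $c\eta^2$ from the corners. The reversed orbit corresponds to the fixed point of $F$ with entry coordinates $(-\sigma_+,E)$, where $(\sigma_+,E)$ is the exit point. This fixed point also has $s,y=o(1)$. By uniqueness the orbit is its own reverse. Number the chords so that the first kick falls on chord $0$. The lifted polar angles then satisfy
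$$\varphi_{n+q}=\varphi_n+p\pi,\qquad\varphi_{(m-1)q_0+1-n}=(m-1)p_0\pi-\varphi_n .\tag{10}$$

The quantity $\varphi_n-n\pi\omega$ increases by at least $3c\eta^2$ at every bounce, for some $c>0$, and by exactly $\pi/q_0$ in a period. Hence at most one $n$ modulo $q$ can have $\varphi_n$ within $c\eta^2$ of $\pi\mathbb Z$. If there is one, (10) gives $(m-1)q_0+1-n=n+jq$ for some integer $j$, and then $2\varphi_n=\pi[(m-1)p_0-jp]$. So both
$$(m-1)q_0+1-jq\qquad\text{and}\qquad(m-1)p_0-jp$$
are even. Subtracting $q$ times the second from $p$ times the first shows that $m-1+p$ is even. This contradicts the choice of $m$ and completes the proof of Theorem 1. ∎

## VI. Rounded and tilted mushrooms

We now turn the two undersides, together with their roundings, symmetrically through an angle $\epsilon$ of either sign. They are lengthened or shortened so as to meet the circle. We only use that the walls depend smoothly on $\epsilon$, so the pivot is irrelevant.

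**Theorem 2.** *Let $0<a<1$ and $2\le\nu<\infty$. The number of stable periodic orbits of the tilted table tends to infinity as $\epsilon\to0$. In particular the table is non-ergodic for all sufficiently small tilts. If $\nu=2$ and $\omega$ is rational, this number is at least $c|\epsilon|^{-1/3}$ for small $\epsilon\neq0$.*

*Proof.* The orbits of Theorem 1 avoid corners and junctions. Their return maps therefore depend smoothly on $\epsilon$. Stability is an open condition, so any finite number of them survive a small enough tilt. This proves the first two statements.

For the last one we show that the orbit of period $q$ survives along any sequence with $q\to\infty$ and $\epsilon q^3\to0$, that is, with $\epsilon=o(\eta^6)$. By contradiction, it then survives whenever $q$ is large and $|\epsilon|q^3\le c$. The count follows from the positive density of the periods.

We freeze the sequence of walls hit by the orbit. There are only three kinds of step: no contact with the underside, contact with the flat part, and contact with the rounding. All reflections are uniformly transversal. Each step is thus a smooth area preserving map of $(\psi,\delta)$, which the tilt changes by $O(\epsilon)$, uniformly.

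For the $j$-th of the $O(\eta^{-1})$ factors $M$ we use the coordinates $(\sigma'-j,(E'-E_*)/\eta^2)$. In them the unperturbed step is the identity up to $O(\eta^\infty)$. The variables $(x,z)$ have derivatives $O(\eta)$ with respect to these coordinates. The tilt therefore adds a constant of size $O(\epsilon\eta^{-4})$ and a remainder $O(\epsilon\eta^{-3})$.

For the $O(\eta^{-2})$ factors $T$ we use $((\psi-\psi_n)/\eta^2,(\delta-\delta_n)/\eta^4)$, centred on the unperturbed orbit. In these coordinates the unperturbed step is a linear shear of size $O(\eta^2)$, up to $O(\eta^6)$. The tilt adds a constant of size $O(\epsilon\eta^{-4})$ and a remainder $O(\epsilon\eta^{-2})$. At the two ends these coordinates are affine functions of $(\sigma_+,y)$ and $(\sigma,y)$ respectively, up to $O(\eta^2)$.

Composing the steps, we find that the tilt changes $S_{\rm in}$ and $S_{\rm out}$ by translations of size $O(\epsilon\eta^{-6})=o(1)$ and by remainders $O(\eta^2)$. When these translations are inserted in (9), the quadratic terms of order zero still cancel, and $Z$ changes by $o(1)$. Lemma 1(b) again gives a stable fixed point.

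In all the coordinates used, the new orbit is within $o(1)$ of the old one. Its impacts on the circle move by $o(\eta^2)$, and those near the junctions by $o(\eta^3)$. This is less than the margins $c\eta^2$ and $c\eta^3$ found in Section V C. The frozen sequence of walls is therefore the true one. ∎

## VII. Conclusions and remarks

We have seen that the sharp division of the phase space of a mushroom is lost under every smooth rounding of its inner corners. For a tangency of finite order, infinitely many island chains appear and accumulate on the whole border of the large island. Each of them survives a small tilt, although the tilt destroys the conservation of angular momentum on which the large island rests. This agrees with the robustness observed in [4]. We do not claim that the particular islands plotted there belong to our families.

For a circular rounding and a resonant width, the lower bound $c\Delta$ for the area of the islands has the best possible order, since the whole layer has area $\pi\Delta$. We do not know whether the islands have positive density for non-resonant widths, or whether the exponent $1/3$ in Theorem 2 is optimal. Nothing is proved here about the chaotic sea, and for $\nu=\infty$ we obtain invariant curves but no elliptic orbits.
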